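\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Prym}{\operatorname{Prym}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Components of the gothic Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every sufficiently large discriminant $D$, the eigenforms of discriminant $D$ in the gothic locus $\G\subset\cH(2^3)$ form exactly one Teichm\"uller curve for each ideal of norm six in $\cO_D$. The proof treats these curves as classes of lattice points on a quadric. For square discriminants it classifies the $\SL(2,\Z)$-orbits of gothic torus covers of large degree, and the known Euler characteristics then give the size of each orbit.
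\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Teichm\"uller curves correspond to the closed orbits of $\GL^+(2,\R)$ on the strata of flat surfaces. The known infinite families of geometrically primitive ones in a fixed genus consist of eigenforms for real multiplication inside a few affine invariant manifolds of dimension four. Among these manifolds are the stratum $\cH(2)$, the Prym loci in genus three and four, and the gothic locus $\G\subset\cH(2^3)$ of McMullen, Mukamel and Wright~\cite{MMW}. In each of these four cases the eigenforms of a given discriminant $D$ form a finite union of Teichm\"uller curves, and one would like to know how many curves there are.

We answer this question for the gothic eigenform loci $G_D\subset\G$ when $D$ is large. A gothic eigenform determines an ideal of norm six in the order $\cO_D$, or equivalently a residue $e$ modulo $12$ with $e^2\equiv D \bmod 24$. We call it the \emph{type} of the eigenform (see Section~\ref{sec:eigen}).

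\begin{theorem}\label{thm:main}
There is a constant $D_0$ such that, for every discriminant $D\ge D_0$, square or not, two surfaces in $G_D$ lie on the same Teichm\"uller curve if and only if they have the same type. The number of Teichm\"uller curves in $G_D$ is then
\[
c_D=\begin{cases}
4 & \text{if } D\equiv 1 \bmod 24,\\
2 & \text{if } D\equiv 4,9,16 \bmod 24,\\
1 & \text{if } D\equiv 0,12 \bmod 24,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

Each of these curves has a simple generator. Represent the type by an integer $e$ with $-\sqrt D<e<\sqrt D-6$, and put $\lambda=(e+\sqrt D)/2$ and $s=(D-e^2)/24-\lambda/2$. Take the rectangular torus of size $\lambda\times(\lambda+3)$. Cut vertical slits of lengths $2,1,1$ centred at three of its $2$-torsion points, and insert untwisted cylinders of widths $2s,s,s$ as described in Section~\ref{sec:model}.

For $\cH(2)$ the components were determined by McMullen~\cite{McSpin}, after work of Hubert and Leli\`evre~\cite{HL} on surfaces tiled by a prime number of squares. For the Prym loci they were determined by Lanneau and Nguyen~\cite{LN1,LN2}. In the gothic case, M\"oller and Torres-Teigell~\cite{MT} split $G_D$, for non-square $D$, into $c_D$ subcurves indexed by the ideals of norm six, and computed their Euler characteristics. They left open whether these subcurves are irreducible. To our knowledge, not even a bound independent of $D$ on the number of components was available. Theorem~\ref{thm:main} shows that for large $D$ the subcurves are irreducible, so that the formulae of~\cite{MT} give the Euler characteristics of individual Teichm\"uller curves.

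Torres-Teigell~\cite{TT} used a dictionary between Teichm\"uller curves and lattice points to compute the volume of $\G$. He sorts the lattice points of $\G$ by discriminant and ideal, and reads off their number from an Euler characteristic without constructing them. We describe the Teichm\"uller curves in $G_D$ as classes of integral points on the quadric $e^2+24\det M=D$, and show that there is one class of each type. The Euler characteristics are not needed for this step. They enter afterwards, to measure the classes.

More precisely, let $\cS_m$ be the set of gothic surfaces of area $m$ whose lattice of absolute periods is $\Z^2$. These are the minimal torus covers of degree $m$ counted in~\cite{TT}.

\begin{cor}\label{cor:orbits}
For $m$ large, $\cS_m$ has exactly one $\SL(2,\Z)$-orbit for each factorisation $m=rd$ with $r\mid 6$ and $\gcd(r,d)=1$. This orbit has
\[
\tfrac{13}{120}\,\kappa_d\,|\SL(2,\Z/d\Z)|+O(d^{5/2})
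\]
elements, where $\kappa_d=1,\frac32,\frac43,2$ according as $\gcd(d,6)=1,2,3,6$.
\end{cor}

According to the recent account in~\cite{JM}, the orbits of primitive square-tiled surfaces had been classified only in $\cH(2)$ and in the two Prym loci.

The prototypes and butterfly moves that we use are modelled on those of~\cite{McSpin} and~\cite{LN1}. What makes them available here is a flat model of $\G$ that can be cut up in two ways. We do not classify the cylinder diagrams of $\G$. Instead we use the theorem of Eskin, Mirzakhani and Mohammadi~\cite{EMM} to see that all but finitely many Teichm\"uller curves meet the model. For this reason the constant $D_0$ is not effective, and we do not settle the discriminants below it. The rest of the argument is effective.

\medskip

The paper has four further sections. Section~\ref{sec:eigen} recalls the gothic locus and defines the type of an eigenform. Section~\ref{sec:model} constructs the flat model, which we derive from a degenerating family of algebraic curves. In Section~\ref{sec:proto} we introduce prototypes and connect them by butterfly moves. Section~\ref{sec:count} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:orbits}.

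\section{Gothic eigenforms and lattice points}\label{sec:eigen}

In this section we attach a lattice point on a quadric to each gothic eigenform. For an integer $e$ and an integral $2\times2$ matrix $M$ with adjugate $M^\#$, put
\[
T(e,M)=\begin{pmatrix} eI & M\\ 6M^\# & 0\end{pmatrix}.
\]
We write $\gcd(e,M)$ for the greatest common divisor of $e$ and the entries of $M$. The lattice $V_\Z$ and the period matrices used in the next statement are defined in Section~\ref{subsec:gothic}.

\begin{prop}\label{prop:type}
A gothic surface with period matrix $z$ belongs to $G_D$ if and only if there is a pair $(e,M)$ such that
\[
D=e^2+24\det M,\qquad \gcd(e,M)=1,\qquad z\,T(e,M)=\tfrac{e+\sqrt D}{2}\,z .
\]
The endomorphism $T(e,M)$ of $V_\Z$ is determined by the surface up to adding a multiple of $6$. The residue of $e$ modulo $12$ is constant on each Teichm\"uller curve.
\end{prop}

We call $e \bmod 12$ the \emph{type} of the surface.

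\subsection{The gothic locus}\label{subsec:gothic}

A surface $(X,\omega)\in\cH(2^3)$ is \emph{gothic} if it admits the following two structures:
\begin{itemize}
\item an involution $J$ with $J^*\omega=-\omega$ and $X/J$ of genus one;
\item a map $\pi\colon X\to B$ of degree three to a curve of genus one, which carries $J$ to an involution of $B$ and sends the three zeroes of $\omega$ to a single point.
\end{itemize}
Let $V\subset H^1(X,\R)$ be the orthogonal complement of the classes pulled back from $X/J$ and from $B$, and let $V_\Z=V\cap H^1(X,\Z)$. By Poincar\'e duality, $V_\Z$ is the lattice of an abelian surface $\Prym X$. We use the following facts from~\cite{MMW} and~\cite{MT} (see also~\cite[\S4.1]{TT}).
\begin{enumerate}
\item The gothic surfaces form an irreducible affine invariant manifold $\G$ of dimension four. In particular $\G$ is closed, and in period coordinates it is locally a finite union of four-dimensional subspaces defined over $\R$.
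\item The tangent space of $\G$ projects isomorphically onto $V\otimes\C$, and the intersection form on $V_\Z$ has type $(1,6)$.
\item Let $G_D$ be the set of gothic surfaces for which $\Prym X$ has proper real multiplication by $\cO_D$ with $\omega$ as an eigenform. Then $G_D$ is a finite union of closed $\GL^+(2,\R)$-orbits.
\end{enumerate}
We identify a Teichm\"uller curve with the corresponding closed orbit, and $\C$ with $\R^2$.

Choose an identification of $V_\Z$ with the row vectors $\Z^4$ in which the intersection form is
\begin{equation}\label{eq:form}
x_1\wedge x_2+6\,x_3\wedge x_4 .
\end{equation}
The \emph{period matrix} of $(X,\omega)$ is the $2\times4$ matrix $z$ with rows $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$. The group $\GL^+(2,\R)$ acts on $z$ on the left, and endomorphisms of $V_\Z$ act on the right.

\subsection{Open invariant sets}

The only dynamical input is the following lemma.

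\begin{lemma}\label{lem:emm}
The complement of a non-empty open $\GL^+(2,\R)$-invariant subset of $\G$ is a finite union of Teichm\"uller curves. In particular, such a subset contains $G_D$ for all large $D$.
\end{lemma}

\begin{proof}
A closed invariant subset of a stratum is a finite union of affine invariant manifolds~\cite[Theorem~2.2]{EMM}. The tangent space of an affine invariant manifold projects to a symplectic subspace of absolute cohomology~\cite{AEM}. For submanifolds of $\G$ this projection is injective, by fact~(2). A proper one therefore has dimension two, and so it is a closed orbit.
\end{proof}

In particular the self-intersection locus of $\G$ is a finite union of Teichm\"uller curves. Its complement will be denoted by $\G^\circ$. We may and do ignore the finitely many discriminants that occur outside $\G^\circ$.

\subsection{Real multiplication}

\begin{proof}[Proof of Proposition~\ref{prop:type}]
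The endomorphisms of $\Z^4$ that are self-adjoint for~\eqref{eq:form} are the matrices $T(e,M)+kI$ with $k\in\Z$. The matrix $T=T(e,M)$ satisfies $T^2=eT+6\det M$, so it generates the order of discriminant $D=e^2+24\det M$. The action of this order is proper exactly when $\gcd(e,M)=1$.

Suppose that $D>0$ and that $z$ is an eigenvector of $T$. After replacing $T$ by $-T$ if necessary, the eigenvalue is $\lambda=(e+\sqrt D)/2$. Then $T$ acts by $\lambda$ on the plane spanned by the rows of $z$, and by $\lambda-\sqrt D$ on its orthogonal complement. Both planes are real Hodge substructures, so $T$ is an endomorphism of $\Prym X$. This proves the first assertion.

The same description shows that two choices of $T$ differ by an integer $k$, and the corresponding values of $e$ differ by $2k$. Each choice maps the dual lattice $V_\Z^\vee=\Z^2\oplus\frac16\Z^2$ into $V_\Z$. Hence $6\mid k$. Finally, the condition $zT=\lambda z$ is invariant under $\GL^+(2,\R)$.
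\end{proof}

The annihilator of $V_\Z^\vee/V_\Z$ in $\cO_D=\Z[T]$ is $6\Z+T\Z$. In this way types correspond bijectively to ideals of norm six. The congruence $e^2\equiv D\bmod 24$ has exactly $c_D$ solutions modulo $12$.

\section{A flat model of the gothic locus}\label{sec:model}

Let $a,c,v,\rho\in\R^2$ satisfy $\det(a,c)>0$ and $\det(v,\rho)>0$, and put $\Lambda=\Z a+\Z c$. In the torus $\R^2/\Lambda$ cut three slits: one of holonomy $2v$ centred at $0$, and two of holonomy $v$ centred at $c/2$ and at $(a+c)/2$. We assume that the slits are embedded and pairwise disjoint.

Let $C_0$ be the cylinder obtained from the parallelogram spanned by $2v$ and $2\rho$ by identifying the sides parallel to $\rho$. Let $C_1$ and $C_2$ be two copies of the cylinder obtained in the same way from $v$ and $\rho$. Glue the ends of $C_0$ to the two banks of the long slit. Glue $C_1$ to one bank of the first short slit and to the opposite bank of the second, and glue $C_2$ to the two remaining banks. All gluings are translations that send the vertices of the parallelograms to the endpoints of the slits.

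The result is a surface $Y(a,c,v,\rho)\in\cH(2^3)$. The endpoints of the three slits become its three zeroes $Z_0,Z_1,Z_2$, with $Z_0$ on the long slit. By construction,
\begin{equation}\label{eq:firstsym}
Y(a,c,v,\rho)\ \text{depends only on } v,\ \rho,\ \Lambda \text{ and the class of $a$ in }\Lambda/2\Lambda .
\end{equation}

\begin{theorem}\label{thm:model}
All the surfaces $Y(a,c,v,\rho)$ are gothic.
\end{theorem}

The numbers $s/\lambda$ and $\lambda/2$ attached to the generators in the introduction obey the same relation as the parameters of the cathedral polygons in~\cite{MMW}. Presumably they are the same surfaces. We do not rely on this, and give a direct proof.

\subsection{A family of gothic curves}\label{subsec:curves}

The following curves are instances of the dihedral construction of~\cite{EMMW}. Let $f=f_0+f_1x+f_2x^2+f_3x^3$ be a polynomial with $f_0\neq0$ and $f_3\neq 0,4$, such that $f$ and $f-4x^3$ have simple roots. Let $(X_f,\omega_f)$ be the compact Riemann surface and the form defined by
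\[
w^2=f(x),\qquad u^3-3xu=w,\qquad \omega_f=\frac{dx}{w\,(u^2-x)} .
\]

\begin{lemma}\label{lem:curves}
The surface $(X_f,\omega_f)$ is gothic, and $J$ fixes its zeroes. The function $u^2/x$ maps the zeroes bijectively to the roots of $\sigma(\sigma-3)^2=f_3$.
\end{lemma}

\begin{proof}
Let $B$ be the elliptic curve $w^2=f(x)$, and let $\pi\colon X_f\to B$ be the projection. The cubic equation for $u$ has no solution in $\C(B)$, because a solution would be a non-constant function with a single simple pole. Its discriminant is $27(4x^3-f)$, so $\pi$ has six simple branch points in the affine part of $B$.

Over $x=\infty$ the function $u/\sqrt x$ takes the three distinct values $\tau$ with $\tau^3-3\tau=\sqrt{f_3}$. Thus $\pi$ is unramified there, and $X_f$ has genus four.

The function $u^2-x$ has simple zeroes at the six ramification points and double poles at the three points over $\infty$. Hence $\omega_f$ is holomorphic, with double zeroes at these three points. There $\sigma=\tau^2$ takes the three stated values.

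The involution $J(x,u,w)=(x,-u,-w)$ covers the elliptic involution of $B$ and negates $\omega_f$. It fixes the three zeroes and the three points where $u=w=0$, and no other point. So $X_f/J$ has genus one.
\end{proof}

\subsection{Degenerating the family}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
\emph{Step 1: a handle.} Fix $v,\rho$ with $\det(v,\rho)>0$. Slit the plane along a segment of holonomy $v$, and glue the cylinder spanned by $v$ and $\rho$ to the two banks. This is the bubbled handle of~\cite{KZ}. It gives a curve $E$ of genus one and a form $\eta$ with a double zero $Z$ and a double pole $P$.

Let $\zeta$ be a holomorphic form on $E$. The function $\xi=\zeta/\eta$ has divisor $2P-2Z$. After rescaling $\xi$ we can therefore write
\[
E\colon\ y^2=\xi(1+p\xi+q\xi^2),\qquad \eta=\frac{d\xi}{\xi y},\qquad q\neq0,\quad p^2\neq4q .
\]

Let $E'\to E$ be the unramified double cover on which $\sqrt\xi$ is defined. It is connected, since $P-Z$ is not principal. The core curve of the cylinder has turning number zero for $\eta$. It also has turning number zero for $\zeta$, being an essential simple closed curve on a flat torus. Hence $\xi$ has winding number zero along it, and it lifts to a closed curve in $E'$.

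The core curve and the saddle connection $\rho$ generate $H_1(E,\Z)$, so the saddle connection does not lift to a loop. Consequently $E'$ contains two copies of the cylinder, each running from one preimage of $Z$ to the other.

\smallskip
\emph{Step 2: two limits.} For small $\varepsilon>0$ let $f=1+x+\varepsilon px^2+\varepsilon^2qx^3$, and write $(X_\varepsilon,\omega_\varepsilon)$ for the gothic surface of Lemma~\ref{lem:curves}. As $\varepsilon\to0$, it converges away from $x=\infty$ to the smooth plane cubic
\begin{equation}\label{eq:cubic}
u^3-3u(w^2-1)=w,
\end{equation}
with the non-zero holomorphic form $2\,dw/(u^2-x)$, where $x=w^2-1$.

In the coordinates $\xi=\varepsilon x$, $y=\sqrt\varepsilon\,w$ and $t=\sqrt\varepsilon\,u$, the equations become
\[
y^2=\varepsilon+\xi(1+p\xi+q\xi^2),\qquad t^3-3\xi t=\varepsilon y,\qquad
\frac{\omega_\varepsilon}{\sqrt\varepsilon}=\frac{d\xi}{y\,(t^2-\xi)} .
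\]
Away from $\xi=0$, the surface $(X_\varepsilon,\omega_\varepsilon/\sqrt\varepsilon)$ therefore converges to a disjoint union of two pieces. The piece $t=0$ is $(E,-\eta)$, and the piece $t^2=3\xi$ is $(E',\eta/2)$. The region of $X_\varepsilon$ between the two limits contains no branch points of $x$, and so it consists of annuli.

\smallskip
\emph{Step 3: removing the cylinders.} The three closed cylinders in $E$ and $E'$ avoid $\xi=0$, and each of their ends is a single saddle connection. So they persist on $X_\varepsilon$ for small $\varepsilon$. The involution $J$ preserves the first of them and exchanges its ends. It fixes the zeroes and reverses directions, so it exchanges the other two cylinders.

Let $(v_0,\rho_0)$ be the core and crossing vectors of the first cylinder, and let $(v_1,\rho_1)$ be those of the other two. With suitable orientations,
\begin{equation}\label{eq:limit}
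\varepsilon^{-1/2}(v_0,\rho_0;v_1,\rho_1)\longrightarrow(v,\rho;v/2,\rho/2).
\end{equation}

Remove the three open cylinders. At each zero this removes two sectors of angle $\pi$. They are exchanged by $J$, which rotates the cone of angle $6\pi$ by $3\pi$. Thus two sectors of angle $2\pi$ remain. Separate these two sectors, and glue together the two boundary segments that join them. These segments have the same holonomy, and they form a slit.

We obtain a closed flat surface without cone points. It is connected: what remains of $E$ and $E'$ is three slit planes, and the annuli join them to the cubic~\eqref{eq:cubic}. So it is a torus. The involution $J$ descends to this torus and preserves each slit. Taking the centre of the first slit as the origin, we see that the other two slits are centred at $2$-torsion points.

Hence $X_\varepsilon$ is obtained by the construction of $Y$, with the independent vectors $(v_0,\rho_0)$ and $(v_1,\rho_1)$ in place of $(2v,2\rho)$ and $(v,\rho)$. The basis $(a,c)$ of the torus can be chosen continuously in $\varepsilon$. It converges to a basis $(a_0,c_0)$ of the period lattice of~\eqref{eq:cubic}.

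\smallskip
\emph{Step 4: linearity.} The six parameters $\Pi(\varepsilon)=(a,c;v_0,\rho_0;v_1,\rho_1)$ are linear coordinates on a subspace of relative cohomology, and they depend analytically on $\varepsilon$. By fact~(1), some arc of the path $\Pi$ lies in a local branch $W$ of $\G$. This branch is an open piece of a four-dimensional subspace defined over $\R$, which we also call $W$. By analyticity the whole path lies in this subspace.

Therefore $W$ contains the limit $(a_0,c_0;0,0;0,0)$ and its complex conjugate. These two vectors span $\C^2\times0\times0$. Subtracting this component from $\Pi(\varepsilon)$ and using~\eqref{eq:limit}, we find that $W$ also contains $(0,0;v,\rho;v/2,\rho/2)$ and its conjugate. By dimension,
\[
W=\{v_0=2v_1,\ \rho_0=2\rho_1\}.
\]

So $Y(a,c,v,\rho)$ is gothic for a non-empty open set of parameters. By fact~(1), the largest such open set is also closed in the space of parameters. That space is connected, because $(v,\rho)$ can always be shrunk. The theorem follows.
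\end{proof}

\subsection{A second decomposition}

We now change coordinates, setting
\[
b=c-3v,\qquad \mu=\rho-a/2 .
\]
Let $z=(a,b,v,\mu)$ be the $2\times4$ matrix with these columns. We restrict to the invariant open set
\[
\cU=\{z\,:\ \det(a,b)>0,\quad 0<\det(a,v)<2\det(v,\mu)\}.
\]
Its three conditions say that $0<3\det(a,v)<\det(a,c)$ and $\det(v,\rho)>0$. If $a$ is horizontal, the long slit and the short slits then occupy disjoint ranges of heights. So the surface $S(z)=Y(a,c,v,\rho)$ is defined for all $z\in\cU$.

\begin{lemma}\label{lem:second}
Let $z\in\cU$.
\begin{enumerate}
\item[(i)] The matrix $z$ is a period matrix of $S(z)$ in the sense of Section~\ref{subsec:gothic}. Modulo absolute periods, paths from $Z_1$ to $Z_2$, from $Z_0$ to $Z_1$ and from $Z_0$ to $Z_2$ have periods $a/2$, $b/2$ and $(a+b)/2$.
\item[(ii)] The surface $S(z)$ depends only on $a$ and on the lattices $\Z a+\Z b$ and $\Z v+\Z\mu$.
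\end{enumerate}
\end{lemma}

\begin{proof}
(i) Regard the periods as linear functions of $z$. The absolute ones are generated by $a$, $c$, $v$, $2\rho$ and $\rho-a/2$. The last of these comes from a loop that crosses a small cylinder and returns through the torus. These five functions generate the same group as $a,b,v,\mu$. The area is
\[
\det(a,c)+6\det(v,\rho)=\det(a,b)+6\det(v,\mu),
\]
which gives~\eqref{eq:form}. The relative periods can be read off from the endpoints of the slits, since $(c-3v)/2=b/2$.

(ii) Make $a$ horizontal and put $\Lambda_1=\Z v+\Z\mu$. The horizontal leaves through the endpoints of the slits cut the torus into four annuli.

The annulus that contains the long slit becomes a parallelogram spanned by $a$ and $2v$. Together with $C_0$ it forms the torus with lattice $\Z\,2v+\Z(2\rho-a)=2\Lambda_1$, slit along a segment of holonomy $a$.

The annulus that contains the short slits is cut by them into two parallelograms spanned by $a/2$ and $v$. The two sides of either parallelogram that are parallel to $v$ are glued to the same small cylinder. This gives two copies of $\R^2/\Lambda_1$, each slit along a segment of holonomy $a/2$.

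The other two annuli are horizontal cylinders with core vector $a$. One of them rises from the lower bank of the slit in the large torus to the upper banks of the slits in the two small tori, laid end to end. The other rises from the lower banks of the slits in the small tori to the upper bank of the slit in the large one. Each is crossed by a saddle connection of holonomy $b/2$ between $Z_0$ and $Z_1$.

This description involves only $a$, $b$ and $\Lambda_1$. Replacing $b$ by $b+a$ merely exchanges the names of $Z_1$ and $Z_2$, and those of the two small tori.
\end{proof}

\subsection{Choosing the distinguished zero}

The model singles out the zero $Z_0$, and we will need some freedom in this choice. Consider the non-empty invariant open set
\[
\cU_0=\{z\in\cU\,:\ 0<6\det(v,b)<\det(a,b)\}.
\]

\begin{prop}\label{prop:twozeros}
For large $D$, every surface in $G_D$ has two presentations as $S(z)$ with $z\in\cU_0$ in which $Z_0$ corresponds to different zeroes.
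\end{prop}

\begin{proof}
Let $\Omega_1\subset\G^\circ$ be the set of surfaces with at least one such presentation. Let $\Omega_2\subset\Omega_1$ be the set of those with two presentations as in the statement. Both sets are open and invariant, and $\Omega_1$ is non-empty. By Lemma~\ref{lem:emm} it suffices to show that $\Omega_2$ is non-empty.

Suppose that it is empty. Then $Z_0$ is a continuous choice of a zero on $\Omega_1$. By Lemma~\ref{lem:emm}, the polynomials $f$ of Section~\ref{subsec:curves} with $X_f\notin\Omega_1$ form a closed analytic subset. It is a proper subset, because Step~4 above shows that no arc of the path $X_\varepsilon$ lies in a single orbit.

On the complement of this subset, Lemma~\ref{lem:curves} gives a continuous choice of a root of $\sigma(\sigma-3)^2=f_3$. This is impossible. The pairs $(f,\sigma)$ form a connected cover of degree three, and it stays connected after a proper analytic subset is removed.
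\end{proof}

\section{Prototypes and butterfly moves}\label{sec:proto}

Fix a discriminant $D>0$. A \emph{prototype} is a pair $(e,M)$, with $e\in\Z$ and $M=\sm{v_1}{\mu_1}{v_2}{\mu_2}$ integral, such that
\[
D=e^2+24\det M,\qquad \det M>0,\qquad \gcd(e,M)=1,\qquad 0<v_2<\tfrac{\sqrt D-e}{6}.
\]
Its \emph{height} is $h=\gcd(v_2,\mu_2)$. Throughout we write
\[
\lambda=\tfrac{e+\sqrt D}{2},\qquad N=\det M,\qquad\text{so that}\qquad 6N=\lambda^2-e\lambda .
\]

The last condition in the definition says that the matrix $(\lambda I,M)$ belongs to $\cU$. By Proposition~\ref{prop:type}, the surface $S(\lambda I,M)$ lies in $G_D$ and has type $e$. Two prototypes are \emph{equivalent} if their surfaces lie in the same $\GL^+(2,\R)$-orbit. Equivalent prototypes have the same type. The aim of this section is the following converse.

\begin{theorem}\label{thm:connect}
For $D$ larger than an effectively computable constant, any two prototypes of odd height with the same residue $e \bmod 12$ are equivalent.
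\end{theorem}

\subsection{The moves}

Suppose that $z=(z_0,z_1)\in\cU$, with $2\times2$ blocks $z_0$ and $z_1$, and that $S(z)\in G_D$. Let $(e,M)$ be the pair given by Proposition~\ref{prop:type}. Then $z_0M=\lambda z_1$.

If $\lambda$ were zero, then $M$ would vanish, and the other block of the equation $zT=\lambda z$ would give $e=0$. This contradicts $D>0$. Hence $\det M>0$ and $\lambda>0$, and $\lambda z_0^{-1}z=(\lambda I,M)$. So $(e,M)$ is a prototype, which we call the \emph{prototype of $z$}.

The matrix $(\lambda I,M)$ has area $\lambda\sqrt D$. The prototype of $z$ can therefore be read off from
\begin{equation}\label{eq:read}
(\lambda,\,v_1,\,v_2,\,\mu_2)=\frac{\sqrt D}{\area S(z)}\,\bigl(\det(a,b),\ \det(v,b),\ \det(a,v),\ \det(a,\mu)\bigr).
\end{equation}

\begin{lemma}\label{lem:moves}
Let $(e,M)$ be a prototype.
\begin{enumerate}
\item[(A)] Let $k\in\Z$ and $\gamma\in\SL(2,\Z)$. If $(e,\sm1k01M\gamma)$ is a prototype, then it is equivalent to $(e,M)$.
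\item[(B)] Let $\alpha,\beta$ be coprime integers with $\alpha$ odd, and put
\[
(v_2',\mu_2')=\alpha\,(v_2,\mu_2)+\beta\,(2v_1,\ e+2\mu_1+3v_2),\qquad e'=e+6(v_2-v_2').
\]
If $v_2'>0$ and $e'>-\sqrt D$, then $(e,M)$ is equivalent to a prototype $(e',M')$ in which $M'$ has second row $(v_2',\mu_2')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=(\lambda I,M)$. The matrix $\sm1k01$ fixes $a$ and sends $b$ to $b+ka$. So (A) follows from Lemma~\ref{lem:second}(ii).

For (B), the vector $a'=\alpha a-2\beta c$ is primitive in $\Lambda$ and congruent to $a$ modulo $2\Lambda$. Complete it to a positive basis $(a',c')$ of $\Lambda$. By~\eqref{eq:firstsym},
\[
Y(a',c',v,\rho)=Y(a,c,v,\rho).
\]
Put $b'=c'-3v$ and $\mu'=\rho-a'/2$. Recall that $c=b+3v$ and $\rho=\mu+a/2$. We have $\det(c,v)=-\lambda v_1$ and
\[
2\det(c,\rho)=-2\lambda\mu_1-\lambda^2+6N-3\lambda v_2=-\lambda(e+2\mu_1+3v_2).
\]
It follows that
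\begin{gather*}
\det(a',v)=\lambda v_2',\qquad \det(a',\mu')=\det(a',\rho)=\lambda\mu_2',\\
\det(a',b')=\det(a,c)-3\det(a',v)=\lambda\,\tfrac{e'+\sqrt D}{2}.
\end{gather*}
The quantity $\det(v,\rho)$ has not changed, so the hypotheses give $z'=(a',b',v,\mu')\in\cU$. The surface $S(z')=S(z)$ has area $\lambda\sqrt D$. By~\eqref{eq:read}, the prototype of $z'$ has the stated form.
\end{proof}

Move (B) is the gothic counterpart of McMullen's butterfly move. Its hypotheses hold automatically when $0<v_2'\le v_2$.

\subsection{Reducing the height}

Since $h\le v_2$, move (A) brings any prototype to the normal form
\begin{equation}\label{eq:hermite}
M=\begin{pmatrix} t & -w\\ h & 0\end{pmatrix},\qquad wh=N .
\end{equation}
It also allows us to change $t$ by any multiple of $w$ or of $h$. In particular, a prototype of height one is equivalent to the \emph{reduced prototype}
\[
R_e=\left(e,\sm0{-N}10\right),\qquad N=\tfrac{D-e^2}{24}.
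\]
This prototype exists precisely when $e^2\equiv D\bmod 24$ and $-\sqrt D<e<\sqrt D-6$. Its surface is the generator described in the introduction.

\begin{lemma}\label{lem:descent}
Every prototype of odd height is equivalent to a reduced prototype.
\end{lemma}

\begin{proof}
Among the equivalent prototypes of odd height, choose one for which $h$ is minimal, and put it in the form~\eqref{eq:hermite}.

Write $\gcd(h,2t)=\alpha h+2\beta t$. This number is odd, so $\alpha$ is odd, and $\gcd(\alpha,\beta)=1$. Move (B) applies with $v_2'=\gcd(h,2t)\le h$, and the new height divides $v_2'$. By minimality, $h\mid t$. The same argument with $t+w$ in place of $t$ shows that $h\mid w$.

We may now assume that $t=0$. Move (B) with $\alpha=\beta=1$ gives the second row $(h,\,e-2w+3h)$, which has height $\gcd(h,e)$. By minimality, $h\mid e$. Thus $h$ divides $\gcd(e,M)=1$.
\end{proof}

\subsection{Connecting the reduced prototypes}

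We need a crude sieve estimate.

\begin{lemma}\label{lem:sieve}
Let $n$ be an integer with $0<|n|\le D^2$. For each prime $p\mid n$, forbid at most two residue classes modulo $p$, and at most one if $p=2$. If $D$ is larger than an effective constant, then every open interval of length $\sqrt D/24$ contains an integer that lies in no forbidden class.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of primes dividing $n$. By inclusion--exclusion, the interval contains at least $3^{-\nu}\sqrt D/24-3^{\nu}$ such integers. Since $\nu=O(\log D/\log\log D)$, we have $3^\nu=D^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connect}]
By Lemma~\ref{lem:descent} it is enough to connect the reduced prototypes $R_e$ of a given type.

Suppose first that $e>\sqrt D/2$. The integer
\[
n=e-2N+3=\tfrac{(e+6)^2-D}{12}
\]
is non-zero, because $0<e+6<\sqrt D$. By Lemma~\ref{lem:sieve} there is an integer $t$ with $\sqrt D/24<t<\sqrt D/12$ and $\gcd(2t+1,n)=1$. The prototype $(e,\sm t{-N}10)$ is equivalent to $R_e$. Move (B) with $\alpha=\beta=1$ takes it to a prototype with $e'=e-12t$ and second row $(2t+1,n)$. This prototype has height one, and $|e'|<\sqrt D/2$. So $R_e$ is equivalent to some $R_{e'}$ with $|e'|<\sqrt D/2$.

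Suppose now that $-\sqrt D+12<e\le\sqrt D/2$. Put
\[
N'=N+e-6=\tfrac{D-(e-12)^2}{24}>0 .
\]
By Lemma~\ref{lem:sieve} there is an integer $k$ with
\[
0<k<\sqrt D/12,\qquad \gcd(k,N)=1,\qquad \gcd(k+2,N')=1 .
\]
Note that the two coprimality conditions forbid the same class modulo $2$. The pair $(e,\sm10kN)$ is a prototype of height one, so it is equivalent to $R_e$. Move (B) with $\alpha=\beta=1$ takes it to a prototype with $e'=e-12$ and second row
\[
(k+2,\ N+e+3k)=(k+2,\ N'+3(k+2)).
\]
This prototype has height one. So $R_e$ is equivalent to $R_{e-12}$.

Together, these two steps connect every reduced prototype to the one of the same type with the smallest value of $e$.
\end{proof}

\section{Counting the components}\label{sec:count}

\subsection{Teichm\"uller curves in $G_D$}

It remains to find a prototype of odd height on every Teichm\"uller curve of large discriminant. This is where the choice of the zero $Z_0$ is used.

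\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be large and let $(X,\omega)\in G_D$. Proposition~\ref{prop:twozeros} gives two presentations of $(X,\omega)$ with different zeroes as $Z_0$. Each presentation has a prototype. We claim that for at least one of them the integers $e,v_2,\mu_2$ are not all even.

Suppose that they are all even for some presentation. Then $(v_1,\mu_1)\not\equiv(0,0)\bmod 2$, because $\gcd(e,M)=1$. For $x\in V_\Z$ we have
\[
x\,T(e,M)\equiv(0,\,0,\,x_1v_1,\,x_1\mu_1)\bmod 2 .
\]
Hence the set of $x\in V_\Z$ with $xT\in2V_\Z$ is $\{x_1\text{ even}\}$. By Proposition~\ref{prop:type}, this subgroup does not depend on the presentation.

Using fact~(2), regard the elements of $V_\Z$ as relative cohomology classes. By Lemma~\ref{lem:second}(i), the subgroup $\{x_1\text{ even}\}$ consists of the classes that take integer values on the paths from $Z_1$ to $Z_2$. The other two pairs of zeroes give the different subgroups $\{x_2\text{ even}\}$ and $\{x_1+x_2\text{ even}\}$. So the subgroup determines $Z_0$, and the claim follows.

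Take a presentation $z\in\cU_0$ for which $e,v_2,\mu_2$ are not all even. If $v_2$ or $\mu_2$ is odd, then the prototype has odd height. Otherwise $e$ is odd. By~\eqref{eq:read}, the condition $z\in\cU_0$ says that $0<6v_1<\lambda$. So move (B) applies with $\alpha=\beta=1$. It gives $\mu_2'=\mu_2+e+2\mu_1+3v_2$, which is odd.

Thus every Teichm\"uller curve in $G_D$ contains the surface of a prototype of odd height. By Theorem~\ref{thm:connect}, there is at most one curve of each type. Conversely, for large $D$ each of the $c_D$ types is the type of a reduced prototype.
\end{proof}

\subsection{Orbits of torus covers}

\begin{proof}[Proof of Corollary~\ref{cor:orbits}]
The rows of the period matrix of a surface in $\cS_m$ span a rational plane. The orthogonal projection onto this plane is a rational self-adjoint operator. Hence the surface lies in $G_{d^2}$ for some $d\geq1$.

Conversely, the period matrix of a surface in $G_{d^2}$ spans a rational plane, so its absolute periods form a lattice. The surfaces of its Teichm\"uller curve whose period lattice is $\Z^2$ make up a single $\SL(2,\Z)$-orbit, contained in a single set $\cS_m$. There are only finitely many Teichm\"uller curves of discriminant less than $D_0$. For large $m$, the orbits in $\cS_m$ therefore all come from reduced prototypes.

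Let $R_e$ be a reduced prototype of discriminant $d^2$. Then $\lambda=(e+d)/2$ is an integer and $6N=\lambda(d-\lambda)$. The surface of $R_e$ has area $\lambda d$ and period lattice $\gcd(\lambda,N)\Z\oplus\Z$. So it gives an orbit in $\cS_m$ with
\[
m=\frac{\lambda d}{\gcd(\lambda,N)}=rd,\qquad r=\frac{6}{\gcd(6,d-\lambda)} .
\]

The types correspond to the residues $\lambda\bmod 6$ with $6\mid\lambda(d-\lambda)$. Let $p\in\{2,3\}$. If $p\mid d$, then $\lambda\equiv0\bmod p$ and $p\nmid r$. If $p\nmid d$, then either $\lambda\equiv 0\bmod p$ and $p\mid r$, or $\lambda\equiv d\bmod p$ and $p\nmid r$. So the types correspond bijectively to the divisors $r$ of $6$ that are coprime to $d$. Since $d\ge m/6$, the first assertion follows from Theorem~\ref{thm:main}.

The curve attached to $(r,d)$ is the one denoted by $G^r_{d^2}$ in~\cite[Theorem~4.1]{TT}. The number of minimal torus covers on it is its degree over the modular curve, namely $-6\chi(G^r_{d^2})$, by~\cite[Lemma~4.6]{TT}. Finally, \cite[Lemma~6.1]{TT} states that
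\[
-\chi(G^r_{d^2})=\tfrac{13}{720}\,\kappa_d\,|\SL(2,\Z/d\Z)|+O(d^{5/2}).
\]
This gives the size of the orbit.
\end{proof}

\end{document}
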